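# Sharp propagation thresholds for chemotaxis of arbitrary strength in a time-periodic shifting environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic–elliptic Keller–Segel system with logistic growth in a time-periodic habitat moving at mean speed $c$. Earlier sharp results require the chemotaxis to be weak relative to the logistic damping. We remove this requirement. In every dimension, bounded solutions spread at the Fisher–KPP speed $c^*$, and compactly supported populations die out exactly when $c\ge c^*$. Forced waves exist exactly when $c>-c^*$, for all parameter values. On the line we locate the front at $c^*t-\frac3{c^*}\ln t+O(1)$ when the growth rate approaches its favourable limit at an integrable rate. On the line we also weaken the condition for convergence behind the front from $b>2\chi\mu$ to $b\ge\frac54\chi\mu$.

## 1. Introduction

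Let $\chi,b,\lambda,\mu>0$ and $c\in\mathbb R$, and write $x=(x_1,x')\in\mathbb R^N$. We consider

$$
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\big(r(t,x_1-ct)-bu\big),\qquad 0=\Delta v-\lambda v+\mu u. \tag{1.1}
$$

The initial datum $u_0$ is nonnegative, bounded and uniformly continuous. Throughout we assume:

**(R)** The function $r$ is bounded, globally Hölder continuous and $\omega$-periodic in $t$. It converges uniformly to $r_\pm(t)$ as its second argument tends to $\pm\infty$, and $r\le r_+$. The mean of $r_-$ is negative and the mean $r^*$ of $r_+$ is positive.

This covers the growth rates $r(t,x-s(t))$ of Xue and Zhao [XZ], where $s'$ is periodic with mean $c$. Indeed, the periodic function $s(t)-ct$ can be absorbed into $r$. Put

$$
\kappa=\sqrt{r^*},\qquad c^*=2\kappa,\qquad \psi(t)=\exp\int_0^t(r_+-r^*),\qquad m(t)=c^*t-\frac{3}{2\kappa}\ln t .
$$

The function $\psi$ is periodic. Let $p$ be the positive periodic solution of $p'=p(r_+-bp)$.

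### Previous results

For $N=1$, Xue and Zhao [XZ], extending Shen and Xue [SX1, SX2], assume

$$
b>\chi\mu,\qquad b\ge\Big(1+\frac12\,\frac{(\kappa-\sqrt\lambda)_+}{\kappa+\sqrt\lambda}\Big)\chi\mu. \tag{1.2}
$$

Under (1.2) they prove extinction of compactly supported populations for $c>c^*$ and spreading for $c<c^*$. They also treat front-like data and exclude forced waves for $c<-c^*$. They prove convergence to $p$ when $b>2\chi\mu$. Assuming $r_+>0$, they construct forced waves when

$$
b>\Big(1+\frac{\max r_+}{\min r_+}\Big)\chi\mu,\qquad c>\frac{\theta_0}{2\sqrt\lambda}-2\sqrt{r^*-\theta_0},\qquad \theta_0=\frac{\chi\mu\max r_+}{b-\chi\mu}. \tag{1.3}
$$

Vo [V] treats $\mathbb R^N$ and more general coefficients. For (1.1), his spreading theorems need an analogue of (1.2) that includes $b>\chi\mu$, and they leave the critical extinction speed open. His convergence result needs $b>2\chi\mu$. His forced waves need $\chi$ sufficiently small, depending on $c$. For $\chi=0$, see Fang, Peng and Zhao [FPZ].

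Even for constant $r$, the best condition I know for the spreading speed to equal $c^*$ is (1.2), due to Salako, Shen and Xue [SSX]. Hamel and Henderson [HH] proved the lower bound $c^*$ for all bounded solutions and conjectured that it is sharp for attractive interactions. They obtained the lower bound $m(t)$ on the front position for compactly supported kernels, which excludes (1.1). The numerics of Henderson and Rezek [HR] support the conjecture.

### New results

Call $u_0$ *front-like* if it vanishes for $x_1\ll-1$ and has a positive lower bound for $x_1\gg1$.

**Theorem 1 (spreading and extinction).** If $b>\frac{(N-2)_+}{N}\chi\mu$, which always holds for $N\le2$, then every solution is global and bounded. For all parameter values, every bounded global solution has the following properties for all small $\varepsilon>0$.

(a) $\displaystyle\lim_{y\to\infty}\limsup_{t\to\infty}\sup_{x_1\le ct-y}u(t,x)=0$.

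(b) Let $u_0\not\equiv0$ have compact support. Then $u(t,x)\le Ce^{-\kappa(|x|-c^*t)}$ for $t\ge2$. If $c\ge c^*$, then $\|u(t)\|_\infty\to0$. If $c<c^*$, then
$$\liminf_{t\to\infty}\ \inf\{u(t,x):x_1\ge ct,\ |x|\le(c^*-\varepsilon)t\}>0.$$

(c) Let $u_0$ be front-like. Then $\sup_{x_1\le-(c^*+\varepsilon)t}u(t,x)\to0$, and
$$\liminf_{t\to\infty}\ \inf\{u(t,x):x_1\ge\max(c,-c^*+\varepsilon)\,t\}>0.$$

Next let $g(z)=\sup\{r_+(t)-r(t,z'):t\in\mathbb R,\ z'\ge z\}$.

**Theorem 2 (front position).** Let $N=1$, with arbitrary $\chi,b,\lambda,\mu>0$. Let $e\in\{1,-1\}$, and let $u_0\not\equiv0$ vanish for $ex\gg1$.

(a) For $t\ge2$ and $y\ge0$,
$$u\big(t,e(m(t)+y)\big)\le C(1+y)e^{-\kappa y}.$$

(b) Suppose $ec^*>c$ and $\int_0^\infty g<\infty$. Then, for large $t$ and $0\le y\le\sqrt t$,
$$u\big(t,e(m(t)+y)\big)\ge C^{-1}(1+y)e^{-\kappa y}.$$
Moreover, there is $\xi'<c^*$ such that $u(t,x)\ge C^{-1}$ for $\xi't\le ex\le m(t)$ and large $t$.

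Thus, if $\int_0^\infty g<\infty$, a compactly supported population occupies $[ct,m(t)]$ when $|c|<c^*$, and $[-m(t),m(t)]$ when $c<-c^*$. Both endpoints are sharp up to $O(1)$.

A *forced wave* is a bounded positive solution $(U,V)(t,x_1-ct)$ whose profile is $\omega$-periodic in $t$, tends uniformly to $(0,0)$ as $z\to-\infty$, and satisfies $\liminf_{z\to\infty}\min_tU(t,z)>0$. The profile equation is one-dimensional for every $N$.

**Theorem 3 (forced waves).** For all $\chi,b,\lambda,\mu>0$, a forced wave exists if and only if $c>-c^*$. If $c\le-c^*$, every bounded nonnegative $\omega$-periodic profile is zero.

**Theorem 4 (the state behind the front).** Assume one of the following:

- **(S1)** $N=1$ and $b\ge\frac54\chi\mu$;
- **(S2)** $\chi^2\mu^2\max p<16\lambda b$, which holds if $b>\frac{\chi\mu}{4}\sqrt{\max r_+/\lambda}$;
- **(S3)** $b>2\chi\mu$, the previously known condition.

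Then $(u,v)-(p,\mu p/\lambda)\to0$ as $t\to\infty$, uniformly on the following sets:

- $\{x_1\ge(c+\varepsilon)t,\ |x|\le(c^*-\varepsilon)t\}$, for the solutions in Theorem 1(b);
- $\{x_1\ge(\max(c,-c^*)+\varepsilon)t\}$, for the solutions in Theorem 1(c).

Also, every forced wave tends to $(p,\mu p/\lambda)$ as $z\to\infty$, uniformly in $t$.

In particular, for $b\ge\frac54\chi\mu$, forced waves in the exact sense of [XZ] exist if and only if $c>-c^*$. So all four theorems of [XZ] are strengthened.

Theorem 4 cannot be expected without a restriction. For constant $r_+$, the Fourier mode $k$ of the linearization at $p$ grows at rate
$$-k^2-r^*+\frac{\chi\mu r^*}{b}\frac{k^2}{k^2+\lambda}.$$
Hence $p$ is linearly unstable when $\chi\mu/b>(1+\sqrt{\lambda/r^*})^2$. Condition (S2) reaches this threshold when $\lambda=r^*$. I do not claim that $5/4$ is optimal.

The negative mean of $r_-$ is used only for Theorem 1(a), the extinction statement, and Theorem 3. The other results therefore apply to constant $r>0$, with any choice of $c<-c^*$. This proves the conjecture of [HH] for the Keller–Segel kernel. Remark 3.2 covers their general kernels.

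The main observation is that attraction can only decrease the integral of $u$ against a convex function (Lemma 3.1). This replaces the pointwise comparison that led to (1.2). The symmetrization behind it is familiar from Keller–Segel virial identities; see [BDP].

## 2. Preliminaries

We have $v=G*u$, where
$$G(x)=\mu\int_0^\infty(4\pi s)^{-N/2}e^{-\lambda s-|x|^2/4s}\,ds.$$
The kernel $G$ is radial and decreasing, and $|\nabla G|\le C|x|^{1-N}$. Both $G$ and $|\nabla G|$ decay exponentially and are integrable against $e^{\gamma|x|}$ for $\gamma<\sqrt\lambda$. The first equation of (1.1) can be written

$$
u_t=\Delta u-\chi\nabla v\cdot\nabla u+\big(r-\chi\lambda v+(\chi\mu-b)u\big)u. \tag{2.1}
$$

For bounded $u$ this is a linear equation with bounded coefficients. In particular, nontrivial solutions are positive for $t>0$.

For $x_0\in\mathbb R^N$ and $0<\sigma\le\min(1,\sqrt\lambda/2)$, let $\eta(x)=\exp\big(-\sqrt{1+\sigma^2|x-x_0|^2}\big)$. Then
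$$|\nabla\eta|\le\sigma\eta,\qquad|\Delta\eta|\le N\sigma^2\eta,\qquad\eta(x)\le e^{\sigma|x-y|}\eta(y).$$
Jensen's inequality gives, for $q\ge1$,

$$
\int\eta\,|\nabla G*f|^q\le C_q\int\eta\,|f|^q, \tag{2.2}
$$

with $C_q$ independent of $\sigma$ and $x_0$.

### Boundedness

The argument localizes the $L^q$ method of Tello and Winkler [TW]. Compare [HR, HSZ] for constant $r$. Write $\|f\|_{q,\mathrm{ul}}=\sup_x\|f\|_{L^q(B_1(x))}$.

**Lemma 2.1.** Let $u\ge0$ be a bounded solution of $u_t=\Delta u-\nabla\cdot(uF)+f$ on $[0,T]\times\mathbb R^N$, with $F$ and $f$ bounded. Suppose that, for some $q_1>N$,
$$f\le C_0(u+1),\qquad\|u(t)\|_{1,\mathrm{ul}}+\|F(t)\|_{q_1,\mathrm{ul}}\le C_0.$$
Then $\sup u\le2\|u(0)\|_\infty+C$, where $C=C(C_0,q_1,N)$. If the hypotheses hold on $\mathbb R\times\mathbb R^N$, then $\sup u\le C$.

*Proof.* Let $S=\sup u$ and $0<\tau\le1$. Duhamel's formula on $[t-\tau,t]$ and Hölder's inequality on unit cubes give
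$$\|u(t)\|_\infty\le C\tau^{-N/2}+C\big(\tau^{\frac12-\frac N{2q_1}}+\tau\big)(S+1).$$
If $t<\tau$, start at time $0$ and replace the first term by $\|u(0)\|_\infty$. Now choose $\tau$ so that the coefficient of $S$ is at most $1/2$. ∎

The standard contraction argument (see [SS]) gives a unique local classical solution of (1.1), which continues as long as it stays bounded. Suppose $b>\frac{(N-2)_+}N\chi\mu$, and choose $q>\max(1,N/2)$ with $\frac{q-1}q\chi\mu<b$. Let $Y=\int\eta u^q$. Integration by parts and $-\Delta v\le\mu u$ give
$$\frac1qY'\le CY+\frac{\chi\sigma}q\int\eta u^q|\nabla v|-\Big(b-\frac{q-1}q\chi\mu\Big)\int\eta u^{q+1}.$$
By Hölder's inequality and (2.2), $\int\eta u^q|\nabla v|\le C\int\eta u^{q+1}$. For a small fixed $\sigma$ we obtain $Y'\le-Y+C$, uniformly in $x_0$. Thus $\|u(t)\|_{q,\mathrm{ul}}$ is bounded.

Since $q>N/2$, Young's convolution inequality bounds $\|\nabla v(t)\|_{q_1,\mathrm{ul}}$ for some $q_1>N$. Lemma 2.1 now proves the first assertion of Theorem 1.

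### Compactness and the Harnack inequality

Let $\mathcal S_M$ be the set of solutions $0<u\le M$ on $t>0$ of (1.1) with a constant source $h\in[0,1]$ added to the right side of the first equation. We take $h=0$ except in Lemma 4.1 and Section 6.

Interior $W^{2,1}_q$ estimates make $u$ uniformly Hölder continuous on $t\ge1/2$, and hence also $v$ and $\nabla v$. Schauder estimates then apply. So translates $u(t+t_n,x+x_n)$ with $t_n\to\infty$ have subsequences converging in $C^{1,2}_{\rm loc}$. The corresponding $v$ and $\nabla v$ converge by dominated convergence. If $(x_n)_1-ct_n\to\pm\infty$ and $t_n\to\tau$ modulo $\omega$, the limit is an entire solution with growth rate $r_\pm(t+\tau)$.

Comparison with the ODE $y'=h-Cy$ gives $u\ge h/C$ for $t\ge1$. Thus the source $h=(h/u)u$ only adds a bounded coefficient to (2.1). The parabolic Harnack inequality [L] therefore gives constants $C_R$, uniform over $\mathcal S_M$, such that

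$$
u(s,y)\le C_R\,u(t,x)\qquad\text{if }s\ge2,\quad1\le t-s\le R,\quad|x-y|\le R. \tag{2.3}
$$

**Proof of Theorem 1(a).** Let $t_n\to\infty$ and $(x_n)_1-ct_n\to-\infty$, and let $\hat u$ be a limit of the translates. Its drift is bounded, so $Y=\int\eta\hat u$ satisfies
$$Y'\le\big(r_-(t+\tau)+C\sigma\big)Y.$$
For small $\sigma$ the coefficient has negative mean. Since $Y$ is bounded on $\mathbb R$, it vanishes. Hence $u(t_n,x_n)\to0$. ∎

## 3. Convex test functions and the upper bounds

**Lemma 3.1.** Let $u\ge0$ be bounded and $v=G*u$. If $\phi$ is convex and $u|\nabla\phi|\in L^1$, then
$$\int u\,\nabla v\cdot\nabla\phi\le0.$$

*Proof.* The double integral obtained by inserting $\nabla v=\nabla G*u$ converges absolutely. Since $\nabla G$ is odd, it equals
$$\frac12\iint u(x)u(y)\,\nabla G(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\,dx\,dy.$$
The vector $\nabla G(x-y)$ is a nonpositive multiple of $x-y$. By convexity, $(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))\ge0$. ∎

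Suppose $u_0$ vanishes on $\{e\cdot x\ge R\}$, where $|e|=1$. Comparison in (2.1) gives $u\le Ce^{-n(e\cdot x-R)+C_nt}$ for every $n>0$. Interior estimates give the same decay for derivatives at positive times. This justifies the exponentially weighted integrations below.

**Upper bounds in Theorem 1(b).** For $|e|=1$, let
$$I_e(t)=\frac1{\psi(t)}\int u\,e^{\kappa(e\cdot x-c^*t)}\,dx.$$
We have $\kappa^2-\kappa c^*+r-\psi'/\psi=r-r_+\le0$. Lemma 3.1 therefore gives

$$
I_e'\le-\frac b\psi\int u^2e^{\kappa(e\cdot x-c^*t)}\,dx. \tag{3.1}
$$

So $I_e\le C$, uniformly in $e$. By (2.3),
$$u(t,x)\le C\int_{B_1(x)}u(t+1,\cdot)\le Ce^{-\kappa(e\cdot x-c^*t)}.$$
Taking $e$ in the direction of $x$ gives the pointwise bound.

The right side of (3.1) is also integrable in time. With $e=e_1$, (2.3) then yields
$$u(t,x)^2\le C\int_{t+1}^{t+2}\!\!\int_{B_1(x)}u^2\le o(1)\,e^{-\kappa(x_1-c^*t)}\qquad(t\to\infty),$$
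uniformly in $x$. If $c\ge c^*$, it follows that $u\to0$ uniformly on $\{x_1\ge ct-y\}$ for every $y$. Together with (a), this proves extinction. ∎

**Upper bound in Theorem 1(c).** Let $\phi=e^{-\kappa x_1}\eta(x')$, where $\eta$ is now the weight on $\mathbb R^{N-1}$ (and $\eta=1$ if $N=1$). The $x'$-derivatives contribute at most $C\sigma\int u\phi$ to $\int u\nabla v\cdot\nabla\phi$. The $x_1$-derivative contributes
$$-\kappa\iint\partial_1G(x-y)\,e^{-\kappa x_1}\eta(x')\,u(x)u(y)\,dx\,dy.$$

Replace $\eta(x')$ here by the symmetric weight $\min(\eta(x'),\eta(y'))$. The two weights differ by at most $\sigma|x-y|\eta(x')$, so the error is at most $C\sigma\int u\phi$. The new integral is nonpositive by symmetrization, because $\partial_1G(x-y)$ has the sign of $y_1-x_1$. Therefore
$$\frac d{dt}\int u\phi\le(\kappa^2+r_++C\sigma)\int u\phi.$$
The centre of $\eta$ is arbitrary, so (2.3) gives $u(t,x)\le C_\sigma e^{\kappa(x_1+c^*t)+C\sigma t}$. Choose $\sigma$ with $C\sigma<\kappa\varepsilon$. ∎

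**Remark 3.2.** Hamel and Henderson consider bounded solutions of $u_t+((K*u)u)_x=u_{xx}+u(1-u)$ with compactly supported data. In their attractive case, $K\in L^1\cap L^\infty$ is odd and nondecreasing on each half-line. Then $xK(x)\le0$, and $K*u$ and $(K*u)_x$ are bounded. The proof above applies with $\chi G'$ replaced by $K$ and gives $u\le Ce^{-(|x|-2t)}$. They proved $\liminf_{t\to\infty}\inf_{|x|<\xi t}u>0$ for every $\xi\in(0,2)$ [HH, Theorem 1.1]. Hence the speed is $2$, as they conjectured.

## 4. Persistence

As in [HH], a Harnack inequality shows that the drift is small where $u$ is small. We use this to prove a doubling estimate.

**Lemma 4.1.** Let $M>0$ and $0<c_0<c^*$. There are $Z,T,\delta,C>0$ such that every $u\in\mathcal S_M$ satisfies
$$u(t,x)\ge\min\big\{\delta,\ C^{-1}2^{(t-s)/T}u(s,y)\big\}$$
whenever
$$s\ge2,\quad t\ge s+1,\quad|x-y|\le c_0(t-s),\quad y_1-cs\ge Z,\quad x_1-ct\ge Z.$$

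*Proof.* Let $C_1$ be the constant in (2.3) for $R=1$. Since $c_0^2/4<\kappa^2$, we can fix $T>2$ such that

$$
\frac{\min\psi}{\max\psi}\,e^{\kappa^2(T-2)}\inf_{|z|\le c_0T}\big(e^{(T-2)\Delta}\mathbf 1_{B_1}\big)(z)>2C_1^2. \tag{4.1}
$$

We claim that, for suitable $Z$ and $\delta$, the hypotheses with $t-s=T$ imply

$$
u(t,x)\ge\min\{\delta,2u(s,y)\}. \tag{4.2}
$$

If not, there are $u_n\in\mathcal S_M$, $s_n\ge2$, $y_n$ and $z_n\to z$, with $|z_n|\le c_0T$ and $(y_n)_1-cs_n\to\infty$, such that
$$u_n(s_n+T,y_n+z_n)<\min\{1/n,\ 2u_n(s_n,y_n)\}.$$
Put $w_n(t,x)=u_n(s_n+t,y_n+x)/u_n(s_n,y_n)$.

By (2.3), on $[0,T-1]\times\mathbb R^N$ the $w_n$ are locally bounded and the translates of $u_n$ tend to zero locally uniformly. Since $u_n\le M$, the translates of $v_n$ and $\nabla v_n$ also tend to zero. The normalized sources $h_n/u_n(s_n,y_n)$ are bounded and nonnegative.

By interior estimates, a subsequence of $w_n$ converges locally uniformly on $[1,T-1]\times\mathbb R^N$ to a function $w\ge0$ with
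$$w_t\ge\Delta w+r_+(t+\tau)w.$$
Also by (2.3), $w(1,\cdot)\ge C_1^{-1}\mathbf 1_{B_1}$ and $w(T-1,z)\le2C_1$. Comparison with the heat flow contradicts (4.1). This proves (4.2).

In general, write $t-s=\tau_0+nT$ with an integer $n\ge0$ and $1\le\tau_0<T+1$. The segment from $(s,y)$ to $(t,x)$ stays in $\{x_1-ct\ge Z\}$. Apply (2.3) on its first piece, of duration $\tau_0$, and (4.2) on the remaining $n$ pieces. ∎

**Lower bounds in Theorem 1.** Take $c_0=c^*-\varepsilon/2$. For $(t,x)$ in the stated region, let $\hat x=x+(Z+|c|)e_1$. Then $\hat x_1-c(t-1)\ge Z$, and (2.3) gives $u(t,x)\ge C^{-1}u(t-1,\hat x)$.

In case (b), let $y=(Z+2|c|)e_1$. For large $t$, Lemma 4.1 applies from $(2,y)$ to $(t-1,\hat x)$ and gives $u(t-1,\hat x)\ge\delta$.

In case (c), suppose $u_0\ge\delta_0>0$ on $B_1(y)$. For large $C$, the function $\delta_0e^{-Ct}(1-|x-y|^2)^2$ is a subsolution of the linear equation (2.1) on this ball. Hence $\inf_{y_1\ge Z_1}u(2,y)>0$ for some $Z_1\ge Z+2|c|$. Take $y=(\max(\hat x_1,Z_1),x')$. Then $|y-\hat x|\le c_0(t-3)$ for large $t$, uniformly over the region, and Lemma 4.1 applies again. This completes the proof of Theorem 1. ∎

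## 5. The logarithmic delay

For the Fisher–KPP equation the delay is due to Bramson [B]. Its connection with the Dirichlet heat equation is developed in [HNRR]. We use that equation on the adjoint side, where convexity is available.

If $e=-1$, we reflect in $x$. The growth rate becomes $r(t,ex-ct)$ and is still at most $r_+(t)$.

### Proof of Theorem 2(a)

Define
$$J(T)=\frac1{\psi(T)}\int_0^\infty u(T,m(T)+y)\,ye^{\kappa y}\,dy.$$
Fix $T\ge1$. For $T\le t\le2T$, put $\tilde u(t,y)=u\big(t,m(T)+c^*(t-T)+y\big)/\psi(t)$. With $v$ written in the same frame,
$$\tilde u_t\le\tilde u_{yy}+c^*\tilde u_y-\chi(\tilde uv_y)_y+\kappa^2\tilde u.$$
At $t=2T$, the origin of this frame is $m(2T)+a$, where $a=\frac3{2\kappa}\ln2$.

Call a solution $k(s,y)$ of $k_s=k_{yy}$ on $s,y\ge0$ *admissible with bound $\Lambda$* if:

- $0\le k(s,y)\le\Lambda(s)y$;
- $k_y$ and $k_{yy}$ are bounded;
- $(\partial_y+\kappa)^2k\ge0$.

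For such $k$, let $\phi(t,y)=e^{\kappa y}k(2T-t,y)$. Extended by zero to $y<0$, this function is convex on $\mathbb R$. On $y>0$ it solves $\phi_t+\phi_{yy}-c^*\phi_y+\kappa^2\phi=0$. Integration by parts and Lemma 3.1 give
$$\frac d{dt}\int_0^\infty\tilde u\phi\,dy\le\tilde u(t,0)\,\phi_y(t,0+)\le C\Lambda(2T-t).$$
Consequently,

$$
\int_0^\infty\tilde u(2T,y)\,e^{\kappa y}k(0,y)\,dy\le\Lambda(T)J(T)+C\int_0^T\Lambda(s)\,ds. \tag{5.1}
$$

*Step 1: $J(T)\le CT^{3/2}$.* Let
$$E(s,y)=\operatorname{erf}\Big(\frac y{2\sqrt{s+\kappa^{-2}}}\Big),\qquad k=y+\frac a{E(0,1)}E.$$
The function $E$ is increasing and concave in $y$, and $E(s,0)=0$. Hence
$$E_{yy}=-\frac{yE_y}{2(s+\kappa^{-2})}\ge-\kappa^2E.$$
So $k$ is admissible with $\Lambda(s)=1+C(1+s)^{-1/2}$. Moreover, $k(0,y)\ge y+a$ for $y\ge1$. Now
$$J(2T)=2^{3/2}\int_{-a}^\infty\tilde u(2T,y)(y+a)e^{\kappa y}\,dy,$$
and the integral over $[-a,1]$ is bounded. By (5.1),
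$$J(2T)\le2^{3/2}(1+CT^{-1/2})J(T)+CT.$$
Thus $j(T)=1+T^{-3/2}J(T)$ satisfies $j(2T)\le(1+CT^{-1/2})j(T)$. Since $j$ is bounded on $[1,2]$ and $\prod_n(1+C2^{-n/2})<\infty$, it is bounded on $[1,\infty)$.

*Step 2: the tail.* Fix a smooth convex function $\theta$ with bounded first and second derivatives, such that $\theta=0$ on $(-\infty,0]$ and $\theta\ge1$ on $[1,\infty)$. For $y_0\ge0$, let $k$ solve the Dirichlet heat equation with $k(0,y)=e^{-\kappa y}\theta(y-y_0)$.

The function $(\partial_y+\kappa)^2k$ is a bounded solution of the heat equation. It is nonnegative at $s=0$, and at $y=0$ it equals $2\kappa k_y(s,0)\ge0$. It is therefore nonnegative everywhere.

The Dirichlet heat kernel at $(s,y,z)$ is at most $yzs^{-3/2}$. Also $|k_y|\le\|k_y(0,\cdot)\|_\infty\le Ce^{-\kappa y_0}$. Using the first bound for $s\ge1$ and the second for $s\le1$, we see that $k$ is admissible with
$$\Lambda(s)=C(1+y_0)e^{-\kappa y_0}(1+s)^{-3/2}.$$
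Step 1 and (5.1) give, for $t=2T\ge2$,
$$\int_{m(t)+a+1+y_0}^\infty u(t,x)\,dx\le C(1+y_0)e^{-\kappa y_0}.$$
The pointwise bound follows from (2.3) and the boundedness of $u$ and $m'$. ∎

### Proof of Theorem 2(b)

Now put $\tilde u(t,y)=u(t,m(t)+y)/\psi(t)$. Then $\mathcal L\tilde u=0$, where
$$\mathcal L=\partial_t-\partial_y^2-(m'+B)\partial_y-\kappa^2-d,$$
$$B=-\chi v_x,\qquad d=r-r_+-\chi\lambda v+(\chi\mu-b)u.$$

Fix $0<\gamma<\min(\kappa,\sqrt\lambda)$ and let $\varepsilon=(ec^*-c)/3$. By part (a), $u\le Ce^{-\gamma y}$ for all $y\in\mathbb R$. Convolution gives the same bound for $v$ and $|v_x|$. For large $t$ and $0\le y\le\varepsilon t$, we have $e(m(t)+y)-ct\ge\varepsilon t$. Hence, in this region,
$$|B|\le Ce^{-\gamma y},\qquad d\ge-Ce^{-\gamma y}-g(\varepsilon t).$$

Let $\Gamma=e^{-\kappa y-y^2/4t}$. A direct computation gives

$$
\frac{\mathcal L(\Gamma Q)}\Gamma=Q_t-Q_{yy}+\Big(\frac yt+\frac3{2\kappa t}-B\Big)Q_y+\Big(-\frac1t-\frac{3y}{4\kappa t^2}+B\Big(\kappa+\frac y{2t}\Big)-d\Big)Q. \tag{5.2}
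$$

On $\{t\ge t_0,\ L\le y\le\varepsilon t\}$ we take
$$Q=A(t)f(y)\ell^2,\qquad f=y-\sqrt{Ly},\qquad\ell=\varepsilon-y/t,$$
with $A>0$. We will choose $L\ge1$ first and then $t_0$. Until $L$ is fixed, the constants $C$ do not depend on it. Note that
$$0<f'\le1,\qquad yf'-f=\tfrac12\sqrt{Ly},\qquad f''=\frac{\sqrt{Ly}}{4y^2},\qquad\ell_t+\frac yt\ell_y=0,$$
and that $f\ge y/2$ for $y\ge4L$.

The terms of (5.2) containing derivatives of $\ell$, divided by $A$, add up to at most
$$\frac{4\ell}t+\frac{2|B|f\ell}t-\frac{2f}{t^2}\le\Big(\frac Ct+B^2f\Big)\ell^2.$$
To check the inequality, first use $2|B|f\ell/t\le f/t^2+B^2f\ell^2$. If $y\le\varepsilon t/2$, then $4\ell\le8\ell^2/\varepsilon$. Otherwise $f\ge\varepsilon t/4$ for large $t_0$, and we use $4\ell/t\le f/t^2+4\ell^2/f$. We conclude that
$$\frac{\mathcal L(\Gamma Q)}{\Gamma A\ell^2}\le\Big(\frac{A'}A+g(\varepsilon t)\Big)f-f''+\frac{\frac12\sqrt{Ly}+C}t+C(1+y)e^{-\gamma y}.$$

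Fix $L$ so large that $C\le L/2$ and $C(1+y)e^{-\gamma y}\le\frac18y^{-3/2}$ for $y\ge L$. The right side is then at most
$$\Big(\frac{A'}A+g(\varepsilon t)\Big)f+\sqrt{Ly}\,\Big(\frac1t-\frac1{8y^2}\Big).$$
The last term is nonpositive if $8y^2\le t$. Otherwise $y\ge4L$ for large $t_0$, and the term is at most $4\sqrt L\,t^{-5/4}f$. So $\mathcal L(\Gamma Q)\le0$ if
$$A(t)=A_0\exp\Big(-\int_{t_0}^t\big(g(\varepsilon s)+4\sqrt L\,s^{-5/4}\big)ds\Big).$$
This function has a positive limit, because $g$ is integrable.

The subsolution $\Gamma Q$ vanishes at $y=L$ and $y=\varepsilon t$. For small $A_0$ it lies below $\tilde u$ at $t=t_0$. The maximum principle gives $\tilde u\ge\Gamma Q$, which proves the lower bound for $4L\le y\le\sqrt t$. The range $0\le y\le4L$ follows from (2.3).

Finally, choose $0<\xi<\xi'<c^*$ with $e\xi>c$, and fix $t_1$ large. Let $t$ be large and $\xi't\le X\le m(t)$. By the intermediate value theorem, there is $s\in[t_1,t-1]$ with
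$$X=m(s)+c^*+\xi(t-s).$$
In the original coordinates, apply Lemma 4.1 with $c_0=\xi$ from $(s,e(m(s)+c^*))$ to $(t,eX)$. Both points lie in $\{x-ct\ge Z\}$, and we have just bounded $u$ from below at the first one. Hence $u(t,eX)\ge C^{-1}$. ∎

## 6. Forced waves: proof of Theorem 3

Here $G$ is the one-dimensional kernel. The profile equation is the case $h=0$ of

$$
U_t=U_{zz}+cU_z-\chi(UV_z)_z+U\big(r(t,z)-bU\big)+h,\qquad V=G*U. \tag{6.1}
$$

For $h=0$, Theorem 1(a) and periodicity show that every bounded nonnegative periodic solution tends uniformly to zero as $z\to-\infty$. The same then holds for $V$ and $V_z$.

### Nonexistence for $c\le-c^*$

Let $U$ be such a solution. Write the mean of $r_-$ as $-2\nu$, and put $\hat U=U\exp\big(-\int_0^t(r_-+2\nu)\big)$. For $z\le-Z$ with $Z$ large, (2.1) gives
$$\hat U_t\le\hat U_{zz}+(c-\chi V_z)\hat U_z-\nu\hat U,\qquad\chi|cV_z|\le\nu.$$
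Since $c<0$, the function $Ce^{|c|z}$ is a supersolution there. Choose $C$ so that it dominates $\hat U$ at $z=-Z$. The difference $\hat U-Ce^{|c|z}$ is periodic, tends to zero at $-\infty$, and cannot have a positive interior maximum. Thus $U=O(e^{|c|z})$ as $z\to-\infty$.

Since $|c|>\kappa$, the periodic function $I(t)=\psi^{-1}\int Ue^{-\kappa z}dz$ is finite. Lemma 3.1 gives
$$I'\le\kappa(c+c^*)I-\frac b\psi\int U^2e^{-\kappa z}dz.$$
Integrating over one period shows that $U\equiv0$.

### Existence for $c>-c^*$

*Step 1: a truncated problem.* Fix $h\in(0,1]$ and $K\ge1$, and let $A=1+\|r\|_\infty+\chi\mu K$. Let $\mathcal E$ consist of the functions $0\le W\le K$ on $\mathbb R^2$ that are $\omega$-periodic in $t$ and have $\frac12$-Hölder seminorm at most $H$. This set is convex, and it is compact for locally uniform convergence.

For $W\in\mathcal E$ and $V=G*W$, consider the linear equation

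$$
U_t-U_{zz}-cU_z+\chi(UV_z)_z+(A-r+bW)U=AW+h. \tag{6.2}
$$

Since $|V_{zz}|\le\mu K$, its zeroth-order coefficient in nondivergence form is at least $1$. It therefore has a unique bounded entire solution. This solution is the limit of the solutions starting from zero at time $-n$, and uniqueness follows from the maximum principle. It is periodic, and $0<\inf U\le\sup U\le AK+1$.

Interior $W^{2,1}_q$ estimates bound the $\frac12$-Hölder seminorm of $U$ independently of $H$. Take $H$ to be this bound. Then $W\mapsto\min(U,K)$ maps $\mathcal E$ into itself. The map is continuous, by interior estimates and uniqueness for (6.2). The Schauder–Tychonoff theorem gives a fixed point $W=\min(U,K)$.

*Step 2: removing the truncation.* Constants in this step do not depend on $K$ or $h$. Since $W\le U$, (6.2) gives
$$U_t\le U_{zz}+cU_z-\chi(UV_z)_z+(r-bW)U+1.$$
With $Y=\int\eta U$ and $C_*=1+|c|+\|r\|_\infty$, it follows that
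$$Y'\le C_*Y+\chi\sigma\int\eta U|V_z|-b\int\eta WU+\int\eta.$$
Use (2.2), the bound $|V_z|\le CK$, and the identity $K(U-W)=W(U-W)$. They give
$$\int\eta U|V_z|\le C\int\eta W^2+CK\int\eta(U-W)=C\int\eta WU.$$

Fix $\sigma$ with $C\chi\sigma\le b/2$, and let $K\ge K_0:=2(C_*+1)/b$. Then $WU\ge K_0U-K_0^2$, so $Y'\le-Y+C$. By periodicity, $Y\le C$, uniformly in the centre of $\eta$.

This bounds $\|U(t)\|_{1,\mathrm{ul}}$. It also bounds $\|V_z\|_\infty$, since $|G'(z)|=\frac\mu2e^{-\sqrt\lambda|z|}$. Lemma 2.1, with $F=\chi V_z-c$, gives $U\le M$ with $M$ independent of $K$ and $h$.

Choose $K>\max(M,K_0,1)$. Then $W=U$. We have obtained a periodic solution $U_h\le M$ of (6.1) with $\inf U_h>0$.

*Step 3: letting $h\to0$.* The function $U_h(t,x-ct)$ belongs to $\mathcal S_M$. Since $c>-c^*$, there are $\xi\le c$ and $c_0$ with $|\xi|<c_0<c^*$. Let $Z$ and $\delta$ be given by Lemma 4.1. They do not depend on $h$.

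For $z\ge Z$, apply the lemma with $x=ct+z$, $s=2$ and $y=x-\xi(t-2)$. This is allowed because
$$y-2c=z+(c-\xi)(t-2)\ge Z.$$
Since $\inf U_h>0$, we get $U_h(t,z)\ge\delta$ for large $t$. By periodicity this holds for all $t$.

Along a subsequence $h\to0$, the $U_h$ converge to a bounded periodic solution $U$ of (6.1) with $h=0$. It satisfies $U\ge\delta$ for $z\ge Z$, so it is positive by the strong maximum principle. As noted above, $U$ and $V$ tend to zero at $-\infty$. Hence it is a forced wave. ∎

## 7. Convergence: proof of Theorem 4

**Proposition 7.1.** Assume (S1), (S2) or (S3). Let $u$ be an entire solution with growth rate $r_+(t)$ and $0<\inf u\le\sup u<\infty$. Then $u\equiv p$.

This implies Theorem 4. Take $(t_n,x_n)$ in one of the stated regions, with $t_n\to\infty$. By Theorem 1 with $\varepsilon/2$, every limit of the translates is bounded below by a positive constant. It has growth rate $r_+(t+\tau)$, so it equals $p(t+\tau)$. The same argument applies to a forced wave along $z_n\to\infty$. Convergence of $v$ and $V$ follows by convolution.

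*Proof of Proposition 7.1.* Put $\rho=u/p$, $w=\lambda v/(\mu p)$ and $\alpha=\chi\mu/b$. Use $\sqrt\lambda\,x$ and $\int_0^tbp$ as new variables, still called $x$ and $t$. Then

$$
\rho_t=D\Delta\rho-\alpha\nabla\cdot(\rho\nabla w)+\rho(1-\rho),\qquad w-\Delta w=\rho,\qquad D=\frac\lambda{bp}. \tag{7.1}
$$

*Step 1: extremal values.* Suppose $\alpha<1$. In nondivergence form, the reaction term is $\rho(1-\alpha w-(1-\alpha)\rho)$. Passing to limits of translates that attain $\sup\rho$ or $\inf\rho$, we obtain

$$
(1-\alpha)\sup\rho\le1-\alpha\inf w,\qquad(1-\alpha)\inf\rho\ge1-\alpha\sup w. \tag{7.2}
$$

Since $w$ is an average of $\rho$, subtraction gives $(1-2\alpha)(\sup\rho-\inf\rho)\le0$. Under (S3), $\rho$ is therefore constant, and so $\rho\equiv1$. This is the classical argument.

*Step 2: under (S1), $\sup w\le(1-\alpha^2/12)^{-1}$.* Let $P=\frac12e^{-|x|}$, so that $w=P*\rho$. Write primes for $x$-derivatives. Convolving (7.1) with $P$ gives
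$$w_t=Dw''+w-P*\big(\alpha(\rho w')'+\rho^2\big).$$
Passing to a limit of translates, we may assume that $W=\sup w$ is attained at $(0,0)$. At time $0$ we then have $w'(0)=0$ and

$$
P*\big(\alpha(\rho w')'+\rho^2\big)(0)\le W. \tag{7.3}
$$

Let $\langle F\rangle=\int_0^\infty e^{-x}F\,dx$. This is an average, and $\langle F'\rangle=\langle F\rangle-F(0)$. In particular,
$$\beta:=\langle w\rangle-W=\langle w'\rangle=\langle w''\rangle.$$
From $\rho=w-w''$ we have
$$\rho w'=\tfrac12(w^2-w'^2)',\qquad\rho^2=w^2-(w^2)''+2w'^2+w''^2.$$
Using these identities and then Jensen's inequality, we find
$$
\begin{aligned}
\langle\alpha(\rho w')'+\rho^2\rangle
&=\big(1-\tfrac\alpha2\big)W^2+\tfrac\alpha2\langle w^2\rangle+\big(2-\tfrac\alpha2\big)\langle w'^2\rangle+\langle w''^2\rangle\\
&\ge W^2+\alpha W\beta+3\beta^2\\
&\ge\big(1-\tfrac{\alpha^2}{12}\big)W^2.
\end{aligned}
$$
By reflection, the same bound holds on the negative half-line. The left side of (7.3) is the mean of the two half-line averages. Hence $(1-\alpha^2/12)W\le1$.

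For $\alpha\le4/5$, this gives $\sup w\le75/71$. Then (7.2) gives $\inf\rho\ge55/71>3/4$. The function $s\ln s/(s-1)$ is increasing, so

$$
\rho(\rho-1)\ln\rho\ge3\ln\tfrac43\,(\rho-1)^2,\qquad3\ln\tfrac43>0.86>\alpha. \tag{7.4}
$$

*Step 3: a localized entropy.* Let $F(t)=\int\eta(\rho-1)^2$, with $\sigma$ small. Testing the elliptic equation with $\eta(w-1)$ gives
$$\int\eta(\rho-1)(w-1)\ge\int\eta|\nabla w|^2+\big(1-\tfrac N2\sigma^2\big)\int\eta(w-1)^2.$$
With Young's inequality, this yields

$$
\int\eta(\rho-1)(w-1)\ge0,\qquad\int\eta|\nabla w|^2\le\big(\tfrac14+C\sigma\big)F. \tag{7.5}
$$

Under (S1), let $H(s)=s\ln s-s+1$. Under (S2), let $H(s)=s-1-\ln s$, a Lyapunov density familiar from bounded domains (see [HZ]). On the range of $\rho$, $H(s)$ is comparable to $(s-1)^2$, and $|H'(s)|\le C|s-1|$.

Put $\mathcal H(t)=\int\eta H(\rho)$ and differentiate. The terms containing derivatives of $\eta$ are $D\int H(\rho)\Delta\eta$ and $\alpha\int\rho H'(\rho)\nabla\eta\cdot\nabla w$. By (7.5), both are $O(\sigma)F$. Thus
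$$\mathcal H'\le-D\int\eta H''(\rho)|\nabla\rho|^2+\alpha\int\eta\rho H''(\rho)\nabla\rho\cdot\nabla w-\int\eta\rho(\rho-1)H'(\rho)+C\sigma F.$$

Under (S1), we have $\rho H''(\rho)=1$. Integration by parts and (7.5) give
$$\int\eta\nabla\rho\cdot\nabla w\le\int\eta(\rho-1)(\rho-w)+C\sigma F\le(1+C\sigma)F.$$
By (7.4), $\mathcal H'\le(\alpha-3\ln\frac43+C\sigma)F$.

Under (S2), Young's inequality and (7.5) give
$$\mathcal H'\le\frac{\alpha^2}{4D}\int\eta|\nabla w|^2-F+C\sigma F\le\Big(\frac{\chi^2\mu^2\max p}{16\lambda b}-1+C\sigma\Big)F.$$

In both cases, a small fixed $\sigma$ gives $\mathcal H'\le-\nu\mathcal H$ for some $\nu>0$. Since $\mathcal H$ is nonnegative and bounded on $\mathbb R$, it vanishes identically. Hence $\rho\equiv1$. ∎
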